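\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cm}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\PW}{PW_\pi}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{example}{Example}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\sloppy
\title[Logarithmic length and the synthesis constant]
{Logarithmic length and the synthesis constant \\ for exponential systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a complete and minimal system of exponentials with real, locally dense frequencies is not hereditarily complete if its generating function is square integrable outside some set of finite logarithmic length. This removes the lacunarity and the technical conditions from a theorem of Baranov, Belov and Kulikov. We also extend their converse theorem and answer both of their questions. In particular, the synthesis constant equals $1/4$: every complete and minimal system with $|\lambda_n-n|\le 1/4+O(1/\log|n|)$ is hereditarily complete, and the order $1/\log|n|$ is sharp.
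\end{abstract}

\maketitle

\section{Introduction}

Consider a complete and minimal system $\{v_n\}$ in a separable Hilbert space, and let $\{w_n\}$ be biorthogonal to it. Each partition of the index set into two parts $A$ and $B$ produces a \emph{mixed system} $\{v_n\}_{n\in A}\cup\{w_n\}_{n\in B}$. One says that $\{v_n\}$ is \emph{hereditarily complete} when all mixed systems are complete. Equivalently, every vector $f$ lies in the closed span of the terms $(f,w_n)v_n$ of its formal Fourier series. By the work of Markus \cite{markus}, this property governs spectral synthesis for compact operators with eigenvectors $v_n$.

\subsection{Exponential systems}
We deal with the systems $\{e^{i\lambda t}\}_{\lambda\in\Lambda}$ in $L^2(-\pi,\pi)$. A set $\Lambda\subset\Cm$ will be called \emph{exact} if this system is complete and minimal, and \emph{hereditarily complete} if the system is so. An exact set has the \emph{generating function}
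\begin{equation}\label{gen}
G(z)=\lim_{R\to\infty}\prod_{\lambda\in\Lambda,\ |\lambda|<R}\Big(1-\frac z\lambda\Big),
\end{equation}
where the factor corresponding to $\lambda=0$ is $z$; see \cite[Lecture 18]{lev}. Constant factors in $G$ will play no role.

The system biorthogonal to an exact system of exponentials is complete (Young \cite{young}), and under a Muckenhoupt condition on $G$ there is even a linear summation method \cite{bl}. Baranov, Belov and Borichev \cite{bbb1} proved that a mixed system has defect at most one, and that this defect does occur. For analogous phenomena in de Branges spaces and in weighted $L^2$-spaces see \cite{bbb2} and \cite{sem}.

\subsection{Logarithmic length}
The \emph{logarithmic length} of a set $E\subset\R$ is $\int_E\frac{dx}{1+|x|}$. Its relevance was discovered by Baranov, Belov and Kulikov \cite{bbk}, whose paper is the closest to ours. They considered functions $G$ that are small outside intervals $I_k=[\rho_k-d_k,\rho_k+d_k]$ with $\rho_{k+1}\ge2\rho_k$. They showed that synthesis fails if $\sum d_k/\rho_k<\infty$ and holds if $\sum d_k/\rho_k=\infty$, each time under additional hypotheses. For the first statement they need an upper bound for $G$ on $I_k$, and also better than $\ell^2$ decay of $G$ on certain auxiliary intervals near $I_k$.

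We prove that none of this is necessary. Call $\Lambda\subset\R$ \emph{locally dense} if it meets every interval of some fixed length. Theorem \ref{finite} states that \emph{a locally dense exact set $\Lambda\subset\R$ is not hereditarily complete whenever $G\in L^2(\R\setminus E)$ for some set $E$ of finite logarithmic length.} Nothing is assumed about the structure of $E$ or about the behaviour of $G$ on $E$. In the opposite direction, Theorem \ref{infinite} gives a sufficient condition for synthesis which applies to any exact $\Lambda\subset\Cm$ and contains the corresponding theorem of \cite{bbk}. Here is a special case of the resulting dichotomy (Corollary \ref{dich}).

\begin{example}
Let $\Lambda\subset\R$ be exact and locally dense, and let $I_k=[\rho_k-d_k,\rho_k+d_k]$ be arbitrary disjoint intervals with $1\le d_k\le|\rho_k|/10$. Suppose that $G$ is bounded on $\R$, bounded away from zero on $\Z\cap\bigcup_k I_k$, and square integrable outside $\bigcup_k[\rho_k-2d_k,\rho_k+2d_k]$. Then $\Lambda$ is hereditarily complete if and only if $\sum_k d_k/|\rho_k|=\infty$.
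\end{example}

We do not obtain a criterion valid for all $G$. In particular, the direct converse of Theorem \ref{finite} is false (Remark \ref{noconv}).

\subsection{The synthesis constant}
Let $\delta_{crit}$ be the infimum of those $\delta$ for which some exact sequence with $|\lambda_n-n|<\delta$, $n\in\Z$, is not hereditarily complete. The Kadets theorem \cite{kad} gives $\delta_{crit}\ge1/4$. The bound $\delta_{crit}\le1/2$ was obtained in \cite{bbk}, where the exact value was asked for. We show that
$$
\delta_{crit}=\frac14 .
$$
Synthesis still holds at the endpoint, where the Riesz basis property may already fail, and we can locate the transition more precisely. If
$$
|\lambda_n-n|\le\frac14+\eps_n ,
$$
then exactness implies hereditary completeness when $\eps_n\log|n|$ is bounded (Theorem \ref{quarter}), and does not imply it when $\eps_n\log|n|\to\infty$ (Theorem \ref{exam}). For related fine results on completeness and bases near the Kadets bound see \cite{ry}.

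\subsection{Paley--Wiener space}
Let $\PW$ be the space of entire functions of exponential type at most $\pi$ that are square integrable on $\R$ (equivalently, on any one horizontal line), and let $K_\lambda$ be its reproducing kernels. The Fourier transform reduces our problem to the system $\{K_\lambda\}_{\lambda\in\Lambda}$. An entire function $G$ with simple zeros forming the set $\Lambda$ is the generating function of an exact set if and only if $G/(z-\lambda)\in\PW$ for $\lambda\in\Lambda$, while $GT\notin\PW$ for every entire $T\not\equiv0$. The biorthogonal system then consists of multiples of $G/(z-\lambda)$. Thus an exact set fails to be hereditarily complete precisely when some nonzero $f\in\PW$ satisfies
\begin{equation}\label{fail}
f(\lambda)\,\Big(\frac{G}{z-\lambda},f\Big)=0,\qquad\lambda\in\Lambda .
\end{equation}

We use the following classical facts; for the first three see \cite{lev,seip}.
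\begin{itemize}
\item (Plancherel--P\'olya) If the points $z_n$ lie in a horizontal strip, with boundedly many in each unit square, then $\sum|f(z_n)|^2\lesssim\|f\|^2$ for $f\in\PW$.
\item (Fej\'er--Riesz) $\int_0^\infty|f(iy)|^2e^{-2\pi y}\,dy<\infty$ for $f\in\PW$.
\item (Beurling) If $X\subset\R$ is separated and has lower uniform density greater than $2$, then $\|f\|^2\lesssim\sum_{x\in X}|f(x)|^2$ for $f\in PW_{2\pi}$.
\item (Weak type of the discrete Hilbert transform) For $\nu\in\ell^1(\Z)$ and $t>0$,
\begin{equation}\label{weak}
\#\Big\{n\in\Z:\Big|\sum_j\frac{\nu_j}{j-n-i}\Big|>t\Big\}\lesssim\frac{\|\nu\|_{\ell^1}}t .
\end{equation}
\end{itemize}

\subsection*{Organization of the paper}
Section \ref{s2} treats sets of finite logarithmic length. It is used in Section \ref{s3} to produce counterexamples just above the Kadets bound. Section \ref{s4} treats sets of infinite logarithmic length, and Section \ref{s5} establishes synthesis at the Kadets bound. In Section \ref{s6} we answer the second question of \cite{bbk} by describing the Riesz bases that contain the exponential part of an incomplete mixed system.

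\section{Sets of finite logarithmic length}\label{s2}

Condition (A) below says exactly that $G$ is square integrable outside a set of finite logarithmic length. Its discrete variant (B) follows from the hypotheses of \cite[Theorem 2.1]{bbk}, so that result is contained in ours.

\begin{theorem}\label{finite}
Let $\Lambda\subset\R$ be exact and locally dense. Suppose that one of the following conditions holds:
\begin{enumerate}
\item[(A)] $\displaystyle\int_\R\min\Big(|G(x)|^2,\frac1{1+|x|}\Big)dx<\infty$;
\item[(B)] $\displaystyle\sum_{n\in\Z}\min\Big(|G(n)|^2,\frac1{1+|n|}\Big)<\infty$, $\dist(\Lambda,\Z)>0$, and $|G(iy)|=o(e^{\pi|y|})$ as $|y|\to\infty$.
\end{enumerate}
Then $\Lambda$ is not hereditarily complete.
\end{theorem}

Translating $\Lambda$ in case (A), we may assume that $0\notin\Lambda$. Put $v_\lambda(z)=G(z)/(1-z/\lambda)$. We shall not prescribe the partition of $\Lambda$. It will come from an extremal problem, which lets us replace orthogonality relations by inequalities.

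\begin{lemma}\label{cone}
Let $\mathcal H$ be the real Hilbert space of functions in $\PW$ that are real on $\R$. Let $f\in\mathcal H$ satisfy $f(\lambda)=p_\lambda v_\lambda(\lambda)$ with $p_\lambda\ge0$ for all $\lambda\in\Lambda$. Suppose that there is a bounded linear functional $L$ on $\mathcal H$ such that $L(v_\lambda)\ge0$ whenever $p_\lambda>0$, and
\begin{equation}\label{defect}
L(f)-\sum_\lambda p_\lambda L(v_\lambda)\ge1 .
\end{equation}
Then $\Lambda$ is not hereditarily complete.
\end{lemma}

\begin{proof}
Let $\mathcal C$ be the convex set of functions $f+\sum c_\lambda v_\lambda$, where the sum is finite, involves only those $\lambda$ with $p_\lambda>0$, and $c_\lambda\ge-p_\lambda$. Then $L\ge1$ on $\mathcal C$. Hence the element $g$ of least norm in $\overline{\mathcal C}$ is not zero.

Suppose that $g(\lambda)\ne0$. Then $p_\lambda>0$ and $q=g(\lambda)/v_\lambda(\lambda)>0$. If $g_j\in\mathcal C$ tend to $g$ and $|t|<q$, then $g_j+tv_\lambda\in\mathcal C$ for large $j$. So $g+tv_\lambda\in\overline{\mathcal C}$ for $|t|<q$, and minimality gives $(g,v_\lambda)=0$. Thus $g$ satisfies \eqref{fail}.
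\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
Fix a two-sided sequence $\Lambda'\subset\Lambda$ whose consecutive gaps are bounded and at least $1$.

\medskip\noindent{\bf Step 1. A sampling set.}
There are a separated set $X\subset\R$ and $c_0\in(0,1/8]$ such that $\dist(X,\Lambda')\ge c_0$,
\begin{equation}\label{X}
\sum_{x\in X}\min\Big(|G(x)|^2,\frac1{1+|x|}\Big)<\infty ,
\end{equation}
and the following holds:
\begin{itemize}
\item[$(*)$] if $f$ is entire of exponential type at most $\pi$, $|f(z)|\lesssim|G(z)|$ for $|\im z|\ge1$, and $f|_X\in\ell^2$, then $f\in\PW$.
\end{itemize}

In case (A), Fubini's theorem gives a progression $a+\frac14\Z$ satisfying \eqref{X}. Delete its points lying at distance less than $1/8$ from $\Lambda'$. The remaining set $X$ has lower uniform density at least $3$. To get $(*)$, apply Beurling's inequality to $f(z)\frac{\sin\eps z}{\eps z}\in PW_{2\pi}$ and let $\eps\to0$.

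In case (B) take $X=\Z$, and let $f_0\in\PW$ coincide with $f$ on $\Z$. The function $(f-f_0)/z\in\PW$ vanishes on $\Z\setminus\{0\}$, so $f-f_0=c\sin\pi z$. The assumption on $G(iy)$ forces $c=0$.

Now put
$$
S=\{s\in X:\ |s|\ge1,\ |G(s)|^2>1/|s|\},\qquad b_s=|G(s)|\,|s|^{-1/2}.
$$
Then $G|_{X\setminus S}\in\ell^2$, and $S\ne\emptyset$ by $(*)$, because $G\notin\PW$. Since $\{G(s)/s\}\in\ell^2(S)$, we get from \eqref{X} and the Cauchy--Schwarz inequality
\begin{equation}\label{S}
\sum_{s\in S}\frac1{|s|}<\infty,\qquad\beta:=\sum_{s\in S}\frac{b_s}{|s|}<\infty .
\end{equation}

\medskip\noindent{\bf Step 2. An auxiliary Cauchy transform.}
For $\mu$ in the compact convex set $\prod_{s\in S}[0,b_s]$ let $\Psi_\mu(z)=\sum_s\mu_s/(z-s)$. By \eqref{S}, the map
$$
\mu\mapsto\big\{\max(0,\,b_s-|\Psi_\mu(s+i)|)\big\}_{s\in S}
$$
of this set into itself is continuous in the product topology. By the Schauder--Tychonoff theorem it has a fixed point $\mu$. Write $\Psi=\Psi_\mu$. Since $|\Psi(s+i)|\ge|\im\Psi(s+i)|\ge\mu_s$, we have
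\begin{equation}\label{fix}
|\Psi(s+i)|\ge b_s/2\quad\text{for all }s\in S,\qquad|\Psi(s+i)|\le b_s\quad\text{if }\mu_s>0 .
\end{equation}

\medskip\noindent{\bf Step 3. A bounded multiplier.}
Let $\tau(a)=6(a-1)(2-a)$, so that $\int_1^2\tau=1$, and put
$$
u(z)=z\Psi(z),\qquad m(z)=\int_1^2\frac{\tau(a)\,da}{u(z)+a}.
$$
For $a>0$ and $z\notin\R$, the imaginary parts of $\Psi(z)+a/z$ and of $z$ have opposite signs. Hence the closed set $\Sigma=u^{-1}([-2,-1])$ is contained in $\R\setminus\{0\}$, the function $m$ is analytic in $\Cm\setminus\Sigma$ and real on $\R\setminus\Sigma$, and $zm(z)$ maps the upper half-plane into itself. The Herglotz representation of $zm(z)$, which vanishes at the origin, gives
$$
m(z)=\alpha+\int_\Sigma\frac{dp(x)}{1-z/x},
$$
where $\alpha\ge0$ and $p$ is a finite positive measure. Taking the imaginary part of $zm(z)$, we obtain
\begin{equation}\label{pois}
\int_\Sigma\frac{x^2\,dp(x)}{|x-z|^2}\le\frac{|zm(z)|}{|\im z|}.
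\end{equation}
The function $\tau$, extended by zero, is Lipschitz, so its Cauchy transform is bounded. Therefore $|m|\lesssim(1+|u|)^{-1}$, and by \eqref{fix}
\begin{equation}\label{msmall}
|m(z)|\lesssim1,\qquad|m(s\pm i)|\lesssim\frac1{|s|b_s},\quad s\in S .
\end{equation}

\medskip\noindent{\bf Step 4. The function $f$.}
Let $\lambda(x)$ be the point of $\Lambda'$ nearest to $x$ (the left one, if there are two). Put $p_\lambda=p(\{x:\lambda(x)=\lambda\})$ for $\lambda\in\Lambda$, and
$$
m_1(z)=\alpha+\sum_{\lambda}\frac{p_\lambda}{1-z/\lambda},\qquad f=Gm_1 .
$$
Then $f$ is entire, real on $\R$, and $f(\lambda)=p_\lambda v_\lambda(\lambda)$.

Let $\dist(z,\Lambda')\ge c_0$, $|z-z'|\le1$ and $|\im z'|\ge1$. For $\lambda=\lambda(x)$ we have $|\lambda-z|\asymp|x-z'|$, whence
$$
\Big|\frac\lambda{\lambda-z}-\frac x{x-z'}\Big|=\frac{|x(z-z')+(x-\lambda)z'|}{|\lambda-z|\,|x-z'|}
\lesssim\frac{|x|+|z'|}{|x-z'|^2}\lesssim\frac1{|z'|}\Big(1+\frac{x^2}{|x-z'|^2}\Big).
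$$
Integrating and using \eqref{pois}, we get
\begin{equation}\label{m1}
|m_1(z)-m(z')|\lesssim\frac1{|z'|}+\frac{|m(z')|}{|\im z'|}.
\end{equation}
In particular, $|f|\lesssim|G|$ outside the disjoint discs of radius $c_0$ centred on $\Lambda'$, and so $f$ has exponential type at most $\pi$. For $s\in S$, \eqref{m1} with $z=s$, $z'=s+i$ and \eqref{msmall} give
$$
|f(s)|\lesssim\frac{|G(s)|}{|s|}+\frac{|G(s)|}{|s|b_s}=\frac{|G(s)|}{|s|}+\frac1{|s|^{1/2}} .
$$
Thus $f|_X\in\ell^2$, and $f\in\PW$ by $(*)$.

\medskip\noindent{\bf Step 5. The functional $L$.}
For a constant $B\ge2$ to be chosen, put
$$
Q(z)=1+z^2\sum_{s\in S}\frac{b_s/|s|}{(z-s)^2+1},\qquad U(z)=z\,\frac{\Psi(z+i)+\Psi(z-i)}2+BQ(z).
$$
Expansion in partial fractions gives
$$
U(z)=\sum_{\zeta}\frac{\psi_\zeta}{1-\zeta/z},\qquad\psi_0=B,\quad\psi_{s\pm i}=\frac{\mu_s}2\pm\frac{Bb_s(s\pm i)}{2i|s|},
$$
where $\zeta$ runs over $\{0\}\cup(S+i)\cup(S-i)$. Note that $\psi_{\bar\zeta}=\overline{\psi_\zeta}$ and $|\psi_{s\pm i}|\lesssim b_s$. Define
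$$
L(g)=\sum_\zeta\psi_\zeta\frac{g(\zeta)}{G(\zeta)} .
$$
The zeros of $G$ are real, so $|G(s\pm i)|\ge|G(s)|$ and $|\psi_{s\pm i}/G(s\pm i)|\lesssim|s|^{-1/2}$. By \eqref{S} and the Plancherel--P\'olya inequality, the series converges absolutely and defines a bounded real functional on $\mathcal H$. Moreover,
$$
L(v_\lambda)=U(\lambda)=\lambda\re\Psi(\lambda+i)+BQ(\lambda).
$$

We claim that $|\lambda\Psi(\lambda+i)|\lesssim Q(\lambda)$ whenever $p_\lambda>0$. For such $\lambda$ there is $x\in\Sigma$ with $\lambda(x)=\lambda$. Put $P(\lambda)=\sum_sb_s/((\lambda-s)^2+1)$. If some $s$ with $\mu_s>0$ satisfies $|s-x|\le1$, set $z'=s+i$; then $|\Psi(z')|\le b_s\lesssim P(\lambda)$ by \eqref{fix}. Otherwise set $z'=x$; then $|\Psi(z')|\le2/|x|\lesssim1/|\lambda|$, because $\dist(0,\Sigma)>0$. In both cases $z'$ lies at a bounded distance from $\lambda+i$ and at distance at least $1$ from the poles of $\Psi$. Hence $|\Psi(\lambda+i)-\Psi(z')|\lesssim P(\lambda)$, and
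$$
|\lambda\Psi(\lambda+i)|\lesssim1+|\lambda|P(\lambda).
$$
Since $|s\lambda|\le2\lambda^2+(\lambda-s)^2$, we have $|\lambda|P(\lambda)\le2Q(\lambda)+\beta$. As $Q\ge1$ on $\R$, the claim follows. It does not involve $B$, so we can fix $B$ such that $L(v_\lambda)\ge0$ whenever $p_\lambda>0$.

\medskip\noindent{\bf Step 6. Proof of \eqref{defect}.}
Let $\zeta=s\pm i$. We have $|\zeta|/|\lambda-\zeta|\le2+\lambda^2/|\lambda-\zeta|^2$. Hence, by \eqref{pois} and \eqref{msmall},
$$
\sum_\lambda\frac{p_\lambda}{|\lambda-\zeta|}\lesssim\frac1{|s|}\Big(1+\int_\Sigma\frac{x^2\,dp(x)}{|x-\zeta|^2}\Big)\lesssim\frac1{|s|}\Big(1+\frac1{b_s}\Big).
$$
By \eqref{S}, it follows that $\sum_{\zeta,\lambda}|\psi_\zeta|p_\lambda/|\lambda-\zeta|<\infty$. Fix $z=iy$ with $y\ge2$, multiply the identity
$$
\frac1{(1-z/\lambda)(1-\zeta/z)}=\frac1{1-\zeta/\lambda}\Big(\frac1{1-\zeta/z}-\frac1{1-\lambda/z}\Big)
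$$
by $\psi_\zeta p_\lambda$, and sum. For fixed $y$, each of the two terms on the right is $O\big(\frac1{1+|\zeta|}+\frac1{|\lambda-\zeta|}\big)$, so both double series converge absolutely. Adding $\alpha U(z)$, we arrive at
\begin{equation}\label{pars}
m_1(z)U(z)=\sum_\zeta\frac{\psi_\zeta m_1(\zeta)}{1-\zeta/z}-\sum_\lambda\frac{p_\lambda L(v_\lambda)}{1-\lambda/z}.
\end{equation}
Let $y\to\infty$. The first sum tends to $L(f)$ by dominated convergence. The real part of the second equals $\sum p_\lambda L(v_\lambda)\frac{y^2}{y^2+\lambda^2}$ and increases to $\sum p_\lambda L(v_\lambda)$.

It remains to examine the left-hand side. By \eqref{S} and dominated convergence, $u(iy)=o(y)$, $Q(iy)\to1+\beta$, and $U(iy)=u(iy)+B'+o(1)$ with $B'=B(1+\beta)\ge2$. By \eqref{m1}, $m_1(iy)=m(iy)+O(1/y)$. Consequently,
$$
m_1(iy)U(iy)=1+\int_1^2\frac{B'-a}{u(iy)+a}\,\tau(a)\,da+o(1).
$$
The integral has nonnegative real part, since $\re u(iy)=\sum_s\mu_sy^2/(y^2+s^2)\ge0$. Thus \eqref{pars} yields \eqref{defect}, and Lemma \ref{cone} applies.
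\end{proof}

\section{Examples just above the Kadets bound}\label{s3}

\begin{theorem}\label{exam}
Let $\eps_n\ge0$ and $\eps_n\log|n|\to\infty$ as $|n|\to\infty$. Then there is an exact real sequence with $|\lambda_n-n|\le\frac14+\eps_n$, $n\in\Z$, which is not hereditarily complete.
\end{theorem}

As in \cite[Section 3]{bbk}, we start with a function from $\PW$ and move its zeros towards the origin on a sparse family of intervals. We need a standard estimate of canonical products. For a bounded real function $\delta$ put
$$
\Phi_\delta(z)=\exp\Big(2\int_\R\Big(\frac1{t-z}-\frac t{1+t^2}\Big)\delta(t)\,dt\Big),\qquad\im z>0 .
$$
Then $|\arg\Phi_\delta|\le2\pi\|\delta\|_\infty$, and $\log|\Phi_\delta(z)|=O(\log(2+|z|))$ for $\im z\ge1$.

\begin{lemma}\label{prod}
Let $H\ge1$ and $|\lambda_n-n|\le H/4$, $n\in\Z$. Put $\delta(t)=\re\lambda_n-n$ for $t\in[n-\frac12,n+\frac12)$. Then the product \eqref{gen} has exponential type $\pi$, $|G(x)|\le|G(x+iH)|$ for $x\in\R$, and
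$$
|G(z)|^2\asymp e^{2\pi y}|\Phi_\delta(z)|,\qquad y=\im z\ge H .
$$
\end{lemma}

\begin{proof}
For $y\ge H$ we have
$$
\log\Big|\frac{\lambda_n-z}{n-z}\Big|=\re\frac{\lambda_n-n}{n-z}+O\Big(\frac1{|n-z|^2}\Big)=\re\int_{n-1/2}^{n+1/2}\frac{\delta(t)\,dt}{t-z}+O\Big(\frac y{|n-z|^2}\Big).
$$
The errors add up to $O(1)$. Subtract the same relation at $z=iH$, sum over $n$, and compare with the product for $\sin\pi z$. This gives the two-sided estimate, and a similar one holds for $y\le-H$. Comparing the factors one by one, we get $|G(x)|\le|G(x+iH)|$, and also $|G(x+iy)|\le|G(x+2iH)|$ for $|y|\le H$. Hence the type is $\pi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exam}]
Choose $n_0$ so that $1/\log|n|\le\min(\eps_n,1/12)$ for $|n|\ge n_0$. Put $\rho_j=2^{2^j}$. For $j\ge j_0$, where $j_0\ge5$ and $\rho_{j_0}\ge n_0$, choose $\omega_j\in(0,j]$ such that $\omega_j\to\infty$ and
$$
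\omega_j2^{-j}\le\eps_n\qquad\text{for }\rho_j\le n\le16\rho_j .
$$
Let $q_j=1+\omega_j2^{-j}$ and $\Omega_j=(2^{\omega_j}-1)/\omega_j$. Since $\Omega_j\to\infty$, there are indices $j_1<j_2<\dots$ with $\Omega_{j_l}\ge2^l$. The numbers $B_j=\sum_{l\ge1}2^{-l-|j-j_l|}$ satisfy
\begin{equation}\label{B}
\sum_jB_j<\infty,\qquad\sum_jB_j\Omega_j=\infty,\qquad\frac12\le\frac{B_{j+1}}{B_j}\le2 .
\end{equation}
Define $\sigma_j\in[2\rho_j,16\rho_j]$ by $(\sigma_j/\rho_j)^{q_j}=8B_{j+1}/B_j$, and put
$$
\gamma(t)=\Big(\frac14+\frac1{\log|t|}\Big)\chi_{\{|t|\ge n_0\}}\sgn t,\qquad
\tilde\delta=\gamma-\sum_{j\ge j_0}\frac{q_j}2\chi_{[\rho_j,\sigma_j]},\qquad\lambda_n=n+\tilde\delta(n).
$$
Then $|\lambda_n-n|\le\min(\frac14+\eps_n,\frac13)$. Let $G$ be the corresponding product. We apply Lemma \ref{prod} with $H=2$.

The step function $\delta$ of that lemma differs from $\tilde\delta$ by an integrable function plus a bounded function supported within distance $1$ of the lacunary points $\rho_j,\sigma_j$. Hence $|\Phi_\delta|\asymp|\Phi_{\tilde\delta}|$ for $\im z\ge2$. Next, $\gamma$ is odd and $|\gamma'(t)|\lesssim1/t$ for $t>n_0$. Splitting the integral at $|z|/2$ and $2|z|$, we find for large $|z|$
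$$
\log|\Phi_\gamma(z)|=4\re\int_{n_0}^\infty\Big(\frac t{t^2-z^2}-\frac t{1+t^2}\Big)\gamma(t)\,dt=-4\int_{n_0}^{|z|}\frac{\gamma(t)}t\,dt+O(1).
$$
Therefore
$$
|G(z)|^2\asymp\frac{e^{2\pi\im z}}{|z|\log^4|z|}\prod_{j\ge j_0}\Big|\frac{1-z/\rho_j}{1-z/\sigma_j}\Big|^{q_j},\qquad\im z\ge2 .
$$

Put $w(x)=|G(x+2i)|^2$. The sets $D_j=\{x:\rho_j^{1/\sqrt2}\le|x|<\rho_j^{\sqrt2}\}$ cover a neighbourhood of infinity in $\R$. On $D_j$ we have $\log|x|\asymp2^j$. The product of the factors with indices greater than $j$ is $\asymp1$ there, and the product of those with smaller indices is $\asymp\prod_{l<j}(\sigma_l/\rho_l)^{q_l}\asymp8^jB_j$. Thus
$$
w(x)\asymp\frac{B_j}{2^j|x|}\Big(\frac{1+|x-\rho_j|}{1+|x-\sigma_j|}\Big)^{q_j},\qquad x\in D_j .
$$
Since $\rho_j^{q_j-1}=2^{\omega_j}\le2^j$, the function $w$ is bounded, and so $G/(z-\lambda_n)\in\PW$. On the other hand,
$$
\int_{|x-\sigma_j|\le\rho_j/2}w(x)\,dx\asymp\frac{B_j}{2^j}\,\rho_j^{q_j-1}\int_1^{\rho_j}\frac{dr}{r^{q_j}}=B_j\Omega_j ,
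$$
so $w\notin L^1(\R)$ by \eqref{B}. If $T$ is entire and $GT\in\PW$, then $T$ is of exponential type and grows at most polynomially for $|\im z|\ge2$. By the Phragm\'en--Lindel\"of principle $T$ is a polynomial, and $w\notin L^1$ forces $T=0$. Hence $\{\lambda_n\}$ is exact.

Finally, the set $E=\bigcup_j\{x:|x-\sigma_j|\le\rho_j/j^2\}$ has finite logarithmic length. Treating separately the parts of $D_j\setminus E$ where $|x-\sigma_j|$ is greater and less than $\rho_j/2$, we get
$$
\int_{D_j\setminus E}w(x)\,dx\lesssim\frac{B_j}{2^j}\,(2^j+j^4)\lesssim B_j .
$$
As $|G(x)|^2\le w(x)$, we conclude that $G\in L^2(\R\setminus E)$. Theorem \ref{finite} finishes the proof.
\end{proof}

\section{Sets of infinite logarithmic length}\label{s4}

In this section $\Lambda\subset\Cm$ is an arbitrary exact set. Following \cite[Section 4]{bbk}, we measure the size of $G$ against a Herglotz function. Let $c\in\R$, let $a_n\ge|G(n)|$ satisfy $0<\sum_{n\in\Z}a_n^2/(1+n^2)<\infty$, and put
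\begin{equation}\label{M}
M(z)=c+\sum_{n\in\Z}a_n^2\Big(\frac1{n-z}-\frac n{1+n^2}\Big).
\end{equation}
One may always take $a_n=|G(n)|$, unless $G$ vanishes on $\Z$.

\begin{theorem}\label{infinite}
If, for some function $M$ of the form \eqref{M},
$$
\sum_{n\in\Z}\frac{a_n|G(n)|}{|M(n+i)|}\cdot\frac1{1+|n|}=\infty,
$$
then $\Lambda$ is hereditarily complete. In particular, this is so if $G$ is bounded on $\Z$ and $\sum_n|G(n)|/(1+|n|)=\infty$.
\end{theorem}

The proof uses two lemmas. The first is a variant of arguments from \cite[Sections 2 and 3]{bbb1} and \cite[Section 4]{bbk}.

\begin{lemma}\label{ident}
Let $f\in\PW$ satisfy \eqref{fail} and $\|f\|=1$. Put
$$
A(z)=\sum_{j\in\Z}\frac{G(j)\overline{f(j)}}{j-z},\qquad h(z)=\sum_{j\in\Z}\frac{|f(j)|^2}{j-z}.
$$
Then there is $c_1\in\Cm$ such that
\begin{equation}\label{id}
f(z)A(z)=G(z)\big(h(z)+c_1\big).
\end{equation}
Moreover, $|h(iy)+c_1|\gtrsim1/y$ for large $y$, and $|h(n+i)+c_1|\gtrsim1/|n|$ for all integers $n$ outside a set $E$ with $\sum_{n\in E}(1+|n|)^{-1}<\infty$.
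\end{lemma}

\begin{proof}
The function
$$
D(z)=f(z)A(z)-G(z)h(z)=\sum_j\frac{f(z)G(j)-G(z)f(j)}{j-z}\,\overline{f(j)}
$$
is entire. By Parseval's formula, $D(\lambda)$ is the left-hand side of \eqref{fail}. So $D=GT$ with $T$ entire. For $\dist(z,\Z)\ge1/4$ we have $|D(z)|\lesssim(1+|z|)|f(z)|+|G(z)|$. Hence $G\cdot(T-T(0))/z\in\PW$, and $T$ is constant by exactness.

The bound on the imaginary axis holds because $iy\,h(iy)\to-1$. Next, let $h_k$ be the part of the series for $h$ with $2^{k-1}\le|j|\le2^{k+2}$, and let $\nu_k$ be the sum of $|f(j)|^2$ over these $j$. Then $\sum\nu_k<\infty$. For $2^k\le|n|<2^{k+1}$, dominated convergence gives $n\,(h-h_k)(n+i)\to-1$ as $|n|\to\infty$. By \eqref{weak}, $|n\,h_k(n+i)|\le1/2$ for all but $O(2^k\nu_k)$ of these $n$. So $|h(n+i)|\asymp1/|n|$ outside a set $E$ of the required kind. This gives the last assertion, whether or not $c_1=0$.
\end{proof}

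\begin{lemma}\label{matr}
Put $M_n=M(n+i)$. The matrices
$$
T_{nj}=\frac{a_na_j}{M_n\,(j-n-i)},\qquad R_{nj}=\frac{a_na_j}{|M_n|\,(1+(j-n)^2)}
$$
define bounded operators on $\ell^2(\Z)$.
\end{lemma}

\begin{proof}
We have $|M_n|\ge\im M_n=\sum_ja_j^2/(1+(j-n)^2)\ge a_n^2$. By the Cauchy--Schwarz inequality, $|(Rx)_n|^2\le\sum_j|x_j|^2/(1+(j-n)^2)$, so $R$ is bounded.

For $T$ we argue as in Cotlar's proof of the boundedness of the Hilbert transform. The rows of $T$ are in $\ell^2$, and their inner products are
$$
\sum_jT_{nj}\overline{T_{lj}}=\frac{a_na_l}{M_n\overline{M_l}}\cdot\frac{M_n-\overline{M_l}}{n-l+2i}=T'_{nl}+\overline{T'_{ln}},\qquad T'_{nl}=\frac{a_na_l}{M_n\,(l-n-2i)} .
$$
Also $|T'_{nl}-T_{nl}|\le R_{nl}$. Hence the norm $t_N<\infty$ of the matrix formed by the rows of $T$ with $|n|\le N$ satisfies $t_N^2\le2t_N+2\|R\|$. Thus $\sup_Nt_N<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{infinite}]
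Suppose that $\Lambda$ is not hereditarily complete, and take $f$ as in Lemma \ref{ident}. Write $G(j)\overline{f(j)}=a_jx_j$ with $x\in\ell^2$. By the maximum principle there are points $z_n$ with $|z_n-n|=1/2$ and $|G(z_n)|\ge|G(n)|$. Since
$$
\Big|\frac1{j-z_n}-\frac1{j-n-i}\Big|\lesssim\frac1{1+(j-n)^2},
$$
we have $\{h(z_n)-h(n+i)\}\in\ell^1$ and, by Lemma \ref{matr},
$$
\frac{a_n|A(z_n)|}{|M_n|}\lesssim|(Tx)_n|+(R|x|)_n\in\ell^2 .
$$
Also $\{f(z_n)\}\in\ell^2$. Put $\theta_n=a_n|G(n)|/|M_n|\le1$. By \eqref{id}, $\sum\theta_n|h(z_n)+c_1|<\infty$, and therefore $\sum\theta_n|h(n+i)+c_1|<\infty$. Now the last assertion of Lemma \ref{ident} gives $\sum\theta_n/(1+|n|)<\infty$, contrary to the hypothesis.

For the particular case take $a_n\equiv a=\sup_\Z|G|$. Then $M(z)=c-\pi a^2\cot\pi z$, and $M_n$ does not depend on $n$.
\end{proof}

Theorems \ref{finite} and \ref{infinite} immediately give a dichotomy that needs no lacunarity.

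\begin{corollary}\label{dich}
Let $\Lambda\subset\R$ be exact and locally dense, and let $I_k=[\rho_k-d_k,\rho_k+d_k]$ be disjoint intervals with $1\le d_k\le|\rho_k|/10$. Suppose that $G$ is square integrable outside $\bigcup_k[\rho_k-2d_k,\rho_k+2d_k]$. Suppose also that, for some $\kappa>0$ and some $M$ of the form \eqref{M}, each $I_k$ contains at least $\kappa d_k$ integers $n$ with $|G(n)|^2\ge\kappa|M(n+i)|$. Then $\Lambda$ is hereditarily complete if and only if $\sum_kd_k/|\rho_k|=\infty$.
\end{corollary}

\begin{remark}
Theorem \ref{infinite} contains \cite[Theorem 4.1]{bbk}. The hypotheses of the latter include the lacunarity of $I_k$, the relations $\sum d_k/\rho_k=\infty$ and $\sum|G(n)|^2/(1+|n|)<\infty$, and the estimates
$$
\sum_{j\notin I_k}\frac{|G(j)|^2}{|j-\rho_k|}\lesssim\frac{g_k}{d_k}\lesssim|G(x)|^2,\quad x\in I_k,\qquad\text{where }g_k=\sum_{j\in I_k}|G(j)|^2 .
$$
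By lacunarity we may discard the intervals with $d_k<10$. Take $M(z)=\sum_j|G(j)|^2/(j-z)$. For $|n-\rho_k|\le d_k/2$, the terms with $j\notin I_k$ contribute $O(g_k/d_k)$ to $M(n+i)$. By \eqref{weak}, so do the terms with $j\in I_k$, for at least half of these $n$. For such $n$ we have $|G(n)|^2\gtrsim|M(n+i)|$, so the series in Theorem \ref{infinite} diverges.
\end{remark}

\section{Synthesis at the Kadets bound}\label{s5}

\begin{theorem}\label{quarter}
Let $\Lambda=\{\lambda_n\}_{n\in\Z}$ be exact, and suppose that for some $C>0$
$$
|\re\lambda_n-n|\le\frac14+\frac C{\log(|n|+2)},\qquad|\im\lambda_n|\le C,\qquad n\in\Z .
$$
Then $\Lambda$ is hereditarily complete.
\end{theorem}

Together with Theorem \ref{exam}, this gives $\delta_{crit}=1/4$. The number $1/4$ enters as in the Helson--Szeg\H{o} approach to the Kadets theorem \cite{hnp}: if $\|\delta\|_\infty\le1/4$, then $\re\Phi_\delta\ge0$.

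\begin{proof}
Take $H$ and $\delta$ as in Lemma \ref{prod}, and put $\Phi=\Phi_\delta$ and $w(x)=|\Phi(x+iH)|$. Since $w(x)\asymp|G(x+iH)|^2$, exactness gives
\begin{equation}\label{w}
\int_\R w(x)\,dx=\infty,\qquad\int_\R\frac{w(x)}{1+x^2}\,dx<\infty .
\end{equation}
For large $y$ put
$$
V(y)=\int_\R\min\Big(1,\frac{y^2}{x^2}\Big)w(x)\,dx,\qquad V_0(y)=\int_{y^{1/8}\le|x|\le y^8}\min\Big(1,\frac{y^2}{x^2}\Big)w(x)\,dx .
$$
Suppose that $\Lambda$ is not hereditarily complete, and take $f$ as in Lemma \ref{ident}.

\medskip\noindent{\bf Step 1. An estimate on the imaginary axis.}
The function $\log w$ is Lipschitz, so $|G(n)|^2\lesssim w(x)$ for $|x-n|\le1$. Hence
$$
|A(iy)|^2\le\sum_n\frac{|G(n)|^2}{n^2+y^2}\lesssim\frac{V(y)}{y^2}.
$$
Lemmas \ref{prod} and \ref{ident} now give $|\Phi(iy)|\lesssim|f(iy)|^2e^{-2\pi y}V(y)$ for large $y$. By the Fej\'er--Riesz inequality,
\begin{equation}\label{axis}
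\int^\infty\frac{|\Phi(iy)|}{V(y)}\,dy<\infty .
\end{equation}

\medskip\noindent{\bf Step 2. $V_0(y)\lesssim y\,|\Phi(iy)|\log y$.}
Fix a large $y$. Write $\delta=\delta^0+\delta^1$, where $\delta^0$ is $\delta$ truncated at the levels $\pm(\frac14-\frac1{\log y})$, and let $\Phi=\Phi_0\Phi_1$ be the corresponding factorization. We have $|\arg\Phi_0|\le\frac\pi2-\frac{2\pi}{\log y}$, so $|\Phi_0|\lesssim\log y\cdot\re\Phi_0$. The positive harmonic function $\re\Phi_0$ majorizes its Poisson integral in the half-plane $\im z>H$. Therefore
$$
\int_\R\min\Big(1,\frac{y^2}{x^2}\Big)|\Phi_0(x+iH)|\,dx\lesssim y\,|\Phi_0(iy)|\log y .
$$
It remains to check that $|\Phi_1(x+iH)|\asymp|\Phi_1(iy)|$ for $y^{1/8}\le|x|\le y^8$, uniformly in $y$. We have
$$
\bigg|\log\Big|\frac{\Phi_1(x+iH)}{\Phi_1(iy)}\Big|\bigg|\le2\int_\R|\delta^1(t)|\,k(t)\,dt,\qquad k(t)=\Big|\frac1{t-x-iH}-\frac1{t-iy}\Big| .
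$$
For $|t|\le y^{1/8}/2$ we have $|\delta^1(t)|\lesssim1$ and $k(t)\lesssim y^{-1/8}$. For all other $t$ the hypothesis gives $|\delta^1(t)|\lesssim1/\log y$, while $\int_\R k\lesssim\log y$. So the integral is bounded, as required.

\medskip\noindent{\bf Step 3. A contradiction with \eqref{w}.}
By \eqref{axis} and Step 2,
$$
\int^\infty\frac{V_0(y)}{V(y)}\,\frac{dy}{y\log y}<\infty .
$$
Each of the disjoint intervals $[\exp(4^k),\exp(2\cdot4^k)]$ has measure $\log2$ with respect to $\frac{dy}{y\log y}$. So we can choose points $y_k$ in them such that the numbers $\eta_k=V_0(y_k)/V(y_k)$ are summable. Note that $2y_k\le y_{k+1}\le y_k^8$. Put
$$
P_k=\int_{|x|\le y_k}w(x)\,dx,\qquad Q_k=\int_{|x|>y_k}\frac{w(x)}{x^2}\,dx .
$$
By \eqref{w}, $P_k\to\infty$ and $0<Q_k\to0$. The definition of $\eta_k$ gives
\begin{equation}\label{PQ}
(P_k-P_{k-1})+y_k^2(Q_k-Q_{k+1})\le\eta_k(P_k+y_k^2Q_k).
\end{equation}
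Let $\eta_k\le1/10$ for $k\ge k_0$. If $P_k\ge y_k^2Q_k$ for all $k\ge k_0$, then $P_{k-1}\ge(1-2\eta_k)P_k$ for these $k$. This makes $P_k$ bounded, which is false.

Hence $P_k<y_k^2Q_k$ for some $k\ge k_0$. Then \eqref{PQ} gives $Q_{k+1}\ge(1-2\eta_k)Q_k$, and so $P_k\le\frac13y_{k+1}^2Q_{k+1}$. By \eqref{PQ} with $k+1$ in place of $k$,
$$
\tfrac9{10}P_{k+1}\le P_k+\tfrac1{10}y_{k+1}^2Q_{k+1}\le\tfrac12y_{k+1}^2Q_{k+1}.
$$
Thus $P_{k+1}<y_{k+1}^2Q_{k+1}$. By induction, $Q_{l+1}\ge(1-2\eta_l)Q_l$ for all $l\ge k$. This contradicts $Q_l\to0$.
\end{proof}

\section{Incomplete mixed systems and Riesz bases}\label{s6}

Let $Z\subset\R$ be such that $\{e^{i\zeta t}\}_{\zeta\in Z}$ is a Riesz basis in $L^2(-\pi,\pi)$, and let $F$ be its generating function. By \cite[Theorem 5.1]{bbk}, if $F'$ is bounded on $Z$, then for any exact real set $\Lambda$ and any partition $\Lambda=\Lambda_1\cup\Lambda_2$ with $\Lambda_1\subset Z$ the system
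\begin{equation}\label{mixed}
\{K_\lambda\}_{\lambda\in\Lambda_1}\cup\Big\{\frac{G(z)}{z-\lambda}\Big\}_{\lambda\in\Lambda_2}
\end{equation}
is complete. It was asked there whether the boundedness of $F'$ is essential. It turns out to be necessary for every basis.

\begin{theorem}\label{riesz}
If $\sup_Z|F'|=\infty$, then there are an exact set $\Lambda\subset\R$ and a partition $\Lambda=\Lambda_1\cup\Lambda_2$ with $\Lambda_1\subset Z$ such that the system \eqref{mixed} is incomplete.
\end{theorem}

The proof realizes the possibility raised in the closing question of \cite{bbk}. It is related to the examples of incomplete biorthogonal systems in \cite{bb}. Multiplication by a lacunary series with positive residues is also used in \cite{sem}.

\begin{proof}
Choose distinct $\zeta_k\in Z\setminus\{0\}$, $k\ge1$, and numbers $\mu_k>0$ such that
\begin{equation}\label{mu}
\Big\{\frac1{F'(\zeta_k)}\Big\}\in\ell^2,\qquad\Big\{\frac{\mu_kF'(\zeta_k)}{\zeta_k}\Big\}\in\ell^2,\qquad\{\mu_kF'(\zeta_k)\}\notin\ell^2 .
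\end{equation}
For instance, take $|F'(\zeta_k)|\ge2^k$ and $\mu_k=1/|F'(\zeta_k)|$. By \eqref{mu}, $\sum\mu_k/|\zeta_k|<\infty$. Put
$$
\psi(z)=\sum_k\frac{\mu_k}{z-\zeta_k},\qquad G=F\psi,\qquad\Lambda_1=Z\setminus\{\zeta_k\},
$$
and let $\Lambda_2$ be the zero set of $\psi$. These zeros are real and simple. They avoid $\Lambda_1$ for all but countably many values of $\mu_1$, and we adjust $\mu_1$ accordingly.

The functions $F_k(z)=\frac{F(z)}{F'(\zeta_k)(z-\zeta_k)}$ form a Riesz basis in the subspace $\mathcal N$ of functions in $\PW$ that vanish on $\Lambda_1$. For $\lambda\in\Lambda_2$, the equality $\psi(\lambda)=0$ and \eqref{mu} give
\begin{equation}\label{exp}
\frac{G(z)}{z-\lambda}=\sum_k\frac{\mu_kF'(\zeta_k)}{\zeta_k-\lambda}F_k(z)\in\mathcal N .
\end{equation}
Suppose that $g=GT\in\PW$ with $T$ entire. Then $g\in\mathcal N$, so $g/F=\sum c_k/(z-\zeta_k)$ with $\{c_k\}=\{g(\zeta_k)/F'(\zeta_k)\}\in\ell^1$. Since $|\psi(z)|\ge\mu_1|\im z|/|z-\zeta_1|^2$, we get $|T(z)|\lesssim|z-\zeta_1|^2/|\im z|^2$. Being of exponential type, $T$ is a polynomial. It is bounded on the imaginary axis and hence constant. As $\{G(\zeta_k)\}\notin\ell^2$, we have $T=0$. Thus $\Lambda=\Lambda_1\cup\Lambda_2$ is exact.

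The functional $g\mapsto\sum_kg(\zeta_k)/F'(\zeta_k)$ is bounded and nonzero on $\mathcal N$. Its value at the function \eqref{exp} is $-\psi(\lambda)=0$. So these functions do not span $\mathcal N$, and the system \eqref{mixed} is incomplete.
\end{proof}

\begin{remark}\label{noconv}
Let $Z=\{n-\frac18\sgn n\}$, so that $|F(x)|\asymp(1+|x|)^{1/4}\dist(x,Z)$. Then \eqref{mu} holds with $\zeta_k=2^k-\frac18$ and $\mu_k=2^{k/2}$. The resulting set $\Lambda$ is real, locally dense, exact, and not hereditarily complete. For $x\le-1$ we have $|\psi(x)|\gtrsim|x|^{-1/2}$, and so $|G(x)|^2\gtrsim|x|^{-1/2}\dist^2(x,Z)$. Hence condition (A) of Theorem \ref{finite} is not necessary for the failure of synthesis.
\end{remark}

\begin{question}
How far can the assumptions that $\Lambda$ is real and locally dense be relaxed in Theorem \ref{finite}?
\end{question}

\end{document}
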